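# An elementary proof of the relative energy gap for harmonic maps of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan proved that all harmonic maps from a closed surface to a closed real analytic manifold that are $W^{1,2}$-close to a given one have the same energy. His proofs rest on the Łojasiewicz–Simon gradient inequality. We give a short, self-contained proof that uses no gradient inequality, in finite or infinite dimensions. If the theorem failed, the critical values of a holomorphic function of finitely many variables would fill a disc, contrary to Sard's theorem.

## 1. Introduction

Let $(M,g)$ be a closed smooth Riemannian surface. Let $(N,h)$ be a closed real analytic Riemannian manifold with a fixed real analytic isometric embedding $N\subset\mathbb R^n$. A smooth map $f:M\to N$ is *harmonic* if it is a critical point of
$$E(f)=\frac12\int_M|df|^2\,d\mathrm{vol}_g$$
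among maps into $N$.

**Theorem** (Feehan [4, Theorem 1]). *For every harmonic map $f_\infty\in C^\infty(M;N)$ there is $\varepsilon=\varepsilon(f_\infty,g,h)\in(0,1]$ such that every harmonic map $f\in C^\infty(M;N)$ with*
$$\|d(f-f_\infty)\|_{L^2}+\|f-f_\infty\|_{L^2}<\varepsilon$$
*satisfies $E(f)=E(f_\infty)$.*

### Previous proofs

The case of constant $f_\infty$ is due to Sacks and Uhlenbeck [11] and does not need analyticity. For general $f_\infty$, Feehan [4] gives two proofs. They use $L^p$ elliptic estimates to show that $f$ is close to $f_\infty$ in $W^{2,p}$ or in $C^{2,\alpha}$. They then quote the Łojasiewicz–Simon inequality, in the form of Feehan and Maridakis [6] or of Simon [13]. The first step can also be done by the compactness theory for harmonic maps; compare the introduction of [10].

Most of the work lies in the quoted inequality (see [6, 14], or [2, §2] for a recent account of the abstract argument). Its proof uses:

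- analytic charts on a space of maps into $N$;
- Fredholm theory for the Jacobi operator, and a Lyapunov–Schmidt reduction to its kernel;
- estimates comparing the reduced energy and gradient with the full ones;
- Łojasiewicz's finite-dimensional inequality, which is proved by semianalytic geometry [8] or resolution of singularities [5].

The last two items can be replaced by the analytic Morse–Sard theorem of Souček and Souček [15], as in the work of Fučík, Nečas, Souček and Souček on abstract functionals [7]. This is the simplest earlier route that I know. It still needs the regularity step, the charts, the Fredholm reduction and, through [15], the local theory of analytic varieties.

### What is new

The contribution is the proof, which simplifies each stage of that route.

1. **There are no charts and no Jacobi operator.** We extend the equation and the energy *separately* to an open set in a vector space. The extended equation need not be the Euler–Lagrange equation of the extended energy. We only need a finite-dimensional family that *contains* the nearby harmonic maps, and the scalar Laplacian supplies one.
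2. **There is only one estimate.** Inequality (3) below gives both the regularity step and the finite-dimensional family. No $\varepsilon$-regularity theorem, $L^p$ or Schauder theory, or bootstrap is used.
3. **The finite-dimensional step is proved in full.** It is a single induction based on the residue theorem. It uses no Łojasiewicz inequality, curve selection, stratification or decomposition into irreducible components.

The individual devices are classical. Absorbing the quadratic term by interpolation goes back to [11, 16], and reduction by a spectral cutoff appears in [1]. Lemma 1 is a form of the open mapping theorem on analytic sets, and the product over roots in its proof is the usual elimination device (see [3]). Corollary 2 is the holomorphic form of the theorem of [15].

### Standard facts used

Besides elementary complex analysis, we use only the following.

- On a closed surface, $W^{1,4}\subset C^0$ and $W^{1,1}\subset L^2$ continuously.
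- The Laplacian $\Delta=d^*d$ has an orthonormal basis of smooth eigenfunctions with eigenvalues tending to infinity, and $\|w\|_{W^{2,2}}\le C(\|\Delta w\|_{L^2}+\|w\|_{L^2})$.
- The nearest point projection onto $N$ is real analytic near $N$. Its derivative at $y\in N$ is the orthogonal projection onto $T_yN$.
- A $C^1$ map of Banach spaces with invertible derivative at a point has a $C^1$ local inverse.
- Sard's theorem [12]: the critical values of a $C^\infty$ map from an open subset of $\mathbb R^k$ to $\mathbb R^2$ have measure zero. Remark 1 shows how to avoid even this.

## 2. Critical values of holomorphic functions

**Lemma 1.** *Let $H$ be a set of holomorphic functions of $(t,x)$ on an open ball $U$ centred at $0\in\mathbb C\times\mathbb C^m$, and let $Z$ be their common zero set. Suppose that $Z$ contains a sequence $(t_j,x_j)\to0$ with all $t_j\neq0$. Then the projection of $Z$ to the $t$-axis contains an open disc.*

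*Proof.* Replacing $H$ by its span, we may assume that it is a complex vector space. If $H=\{0\}$, then $Z=U$ and we are done. When $m=0$ this is the only case, by the identity theorem. We proceed by induction on $m$.

Take a nonzero element of $H$ and write it as $t^kp(t,x)$, with $p$ holomorphic and $p(0,\cdot)\not\equiv0$. Since $t_j\ne0$, we have $p(t_j,x_j)=0$, and hence $p(0)=0$. After a unitary change of the $x$-variables, $p$ does not vanish identically on the last coordinate axis. Write $(t,x)=(z,y)$, where $y\in\mathbb C$ is the last coordinate. The first coordinate of $z\in\mathbb C\times\mathbb C^{m-1}$ is still $t$.

Choose a small disc $D$ centred at $y=0$, and then a small ball $B$ centred at $z=0$, such that $B\times\overline D\subset U$ and $p\neq0$ on $B\times\partial D$. For $z\in B$, let $y_1(z),\dots,y_d(z)$ be the zeros of $p(z,\cdot)$ in $D$, listed with multiplicity in any order. For $q\in H$ and $r=0,1,2,\dots$, the residue theorem gives
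$$\sum_{\nu=1}^d q(z,y_\nu(z))^r=\frac1{2\pi i}\oint_{\partial D}q(z,y)^r\,\frac{\partial_yp(z,y)}{p(z,y)}\,dy .$$
The right side is holomorphic in $z$. Taking $r=0$ shows that $d\geq1$ is independent of $z$. By Newton's identities, the product
$$\hat q(z)=\prod_{\nu=1}^d q(z,y_\nu(z))$$
is a polynomial in these power sums, so it is holomorphic on $B$.

Let $\hat Z\subset B$ be the common zero set of all the $\hat q$. For large $j$, the point $(t_j,x_j)$ lies in $B\times D$ and is a zero of $p$ and of every $q\in H$. Hence its $z$-component lies in $\hat Z$. By induction, the projection of $\hat Z$ to the $t$-axis contains an open disc.

It remains to lift each $z\in\hat Z$ to a point of $Z$. For such $z$, the space $H$ is the union of the $d$ subspaces $\{q\in H: q(z,y_\nu(z))=0\}$. A complex vector space is not a finite union of proper subspaces, so one of these is all of $H$. For that $\nu$ we have $(z,y_\nu(z))\in Z$. ∎

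**Corollary 2.** *Let $\Phi$ be holomorphic near $a\in\mathbb C^m$, and let $a_j\to a$ be critical points of $\Phi$. Then $\Phi(a_j)=\Phi(a)$ for all large $j$.*

*Proof.* We may assume $a=0$ and $\Phi(0)=0$. Suppose that $t_j=\Phi(a_j)\neq0$ along a subsequence. Apply Lemma 1 to the points $(t_j,a_j)$ and the functions
$$t-\Phi(x),\quad \partial_1\Phi(x),\quad\dots,\quad\partial_m\Phi(x).$$
It shows that the critical values of $\Phi$ contain an open disc, contrary to Sard's theorem. ∎

## 3. Proof of the theorem

We call a map between open subsets of complex Banach spaces *holomorphic* if it is $C^1$ with complex linear derivative. In finite dimensions this is the usual notion. Compositions and $C^1$ inverses of holomorphic maps are holomorphic, by the chain rule.

### The equation and the energy

Let $\Pi$ be the nearest point projection onto $N$. Its Taylor series extend it to a holomorphic map $\Pi:\Omega\to\mathbb C^n$ on an open neighbourhood $\Omega$ of $N$ in $\mathbb C^n$. Put
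$$X=W^{1,4}(M;\mathbb C^n),\qquad \mathcal U=\{u\in X: u(M)\subset\Omega\}.$$
The set $\mathcal U$ is open because $X\subset C^0$. Let $\langle\cdot,\cdot\rangle$ be the complex *bilinear* extension of the metric on $T^*M$. Define $Q:\mathcal U\to L^2(M;\mathbb C^n)$ and $F:\mathcal U\to\mathbb C$ by
$$Q(u)=-\sum_{k,l}(\partial_k\partial_l\Pi)(u)\,\langle du^k,du^l\rangle,$$
$$F(u)=\frac12\int_M\sum_{i,k,l}(\partial_k\Pi^i\,\partial_l\Pi^i)(u)\,\langle du^k,du^l\rangle\,d\mathrm{vol}_g .$$
Thus $F(u)=E(\Pi\circ u)$ for smooth real $u$ with values near $N$.

Both $Q$ and $F$ are holomorphic. Indeed, they are built from terms $b(u)\langle du^k,du^l\rangle$ with $b$ holomorphic on $\Omega$. The map $u\mapsto b(u)$ is holomorphic from $\mathcal U$ to $C^0$ by Taylor's formula, and the product is a bounded complex trilinear map $C^0\times L^4\times L^4\to L^2$.

Let $f$ be harmonic, so that the tangential part $D\Pi(f)\Delta f$ of $\Delta f$ vanishes. Applying $\Delta$ to $f=\Pi\circ f$ gives $\Delta f=D\Pi(f)\Delta f+Q(f)$, that is,
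$$\Delta f=Q(f).\tag{1}$$
For smooth real $v$, the maps $\Pi(f+sv)$ with $s$ real and small form a variation of $f$ through maps into $N$. Hence $F'(f)v=0$. The complex span of such $v$ is dense in $X$, so
$$F(f)=E(f),\qquad F'(f)=0.\tag{2}$$

### The estimate

Let $w\in W^{2,2}(M;\mathbb C^n)$. Apply the embedding $W^{1,1}\subset L^2$ to $|w|^2+|dw|^2$ and use the Cauchy–Schwarz inequality. This gives Ladyzhenskaya's inequality $\|w\|_X^2\le C\|w\|_{W^{1,2}}\|w\|_{W^{2,2}}$, and therefore
$$\|w\|_X^2\le C\,\|w\|_{W^{1,2}}\big(\|\Delta w\|_{L^2}+\|w\|_{L^2}\big).\tag{3}$$

### The argument

Suppose the theorem is false. Then there are smooth harmonic maps $f_j\to f_\infty$ in $W^{1,2}$ with $E(f_j)\ne E(f_\infty)$ for all $j$.

**Step 1: $f_j\to f_\infty$ in $X$.** Since $N$ is compact, (1) gives $|\Delta f_j|\le C|df_j|^2$. So $w_j=f_j-f_\infty$ satisfies
$$\|\Delta w_j\|_{L^2}+\|w_j\|_{L^2}\le C\big(1+\|w_j\|_X^2\big),$$
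where $C$ depends on $f_\infty$ but not on $j$. By (3),
$$\frac{\|w_j\|_X^2}{1+\|w_j\|_X^2}\le C\|w_j\|_{W^{1,2}}\longrightarrow0 .$$
Hence $\|w_j\|_X\to0$.

**Step 2: a finite-dimensional family containing the $f_j$.** For $\lambda\ge1$, let $V\subset X$ be the finite-dimensional space spanned by the $\mathbb C^n$-valued eigenfunctions of $\Delta$ with eigenvalue at most $\lambda$. Let $S$ be the operator on $L^2$ that equals $0$ on $V$ and $\Delta^{-1}$ on $V^\perp$. Expanding in eigenfunctions gives
$$\|\Delta Sv\|_{L^2}\le\|v\|_{L^2},\qquad \|Sv\|_{W^{1,2}}\le2\lambda^{-1/2}\|v\|_{L^2}.$$
By (3), $\|S\|_{L^2\to X}\le C\lambda^{-1/4}$ with $C$ independent of $\lambda$. Fix $\lambda$ so large that $\|SQ'(f_\infty)\|_{X\to X}<1$. Then the holomorphic map
$$G:\mathcal U\to X,\qquad G(u)=u-SQ(u),$$
has invertible derivative at $f_\infty$. By the inverse function theorem, it maps a neighbourhood of $f_\infty$ bijectively onto a neighbourhood of $G(f_\infty)$, with holomorphic inverse $\Psi$.

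If $f$ is harmonic, then $G(f)=f-S\Delta f$ by (1), and this is the orthogonal projection of $f$ onto $V$. So $a_j=G(f_j)$ and $a=G(f_\infty)$ lie in $V$. By Step 1, $a_j\to a$, and $f_j=\Psi(a_j)$ for large $j$.

**Step 3: conclusion.** The function $\Phi=F\circ\Psi|_V$ is holomorphic near $a$ in $V$. By (2) and the chain rule, for large $j$,
$$\Phi'(a_j)=0,\qquad \Phi(a_j)=E(f_j)\neq E(f_\infty)=\Phi(a).$$
This contradicts Corollary 2 and proves the theorem. ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. Sard's theorem can be avoided.** The induction in Lemma 1 also produces a holomorphic curve $t\mapsto(t,x(t))\in Z$ over some open disc, which need not contain $0$. In Corollary 2, differentiating $t=\Phi(x(t))$ then gives $1=0$.

Only the lifting step changes. Given such a curve $z(t)$ in $\hat Z$, choose $t_0$ at which the number of distinct roots $y_\nu(z(t))$ is largest. Surround these roots by small disjoint discs. For $t$ near $t_0$, each disc contains a constant number $\mu\geq 1$ of roots counted with multiplicity, and these coincide by maximality. Their common value $\frac1{2\pi i\mu}\oint y\,(\partial_yp/p)\,dy$ is holomorphic in $t$. So the roots can be numbered holomorphically on a disc about $t_0$. For each $q\in H$, one factor of $\hat q(z(t))\equiv0$ then vanishes identically. The finite-union argument gives a single $\nu$ that works for all $q$.

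**2. Some form of Corollary 2 is unavoidable.** Let $\phi>0$ be a real analytic function on a closed analytic Riemannian manifold $(K,g_K)$, and let $(M,g)$ be a flat torus. Give $N=M\times K$ the metric $\phi\,g+g_K$, and embed it analytically and isometrically by Nash's theorem [9]. The map $x\mapsto(x,\xi)$ has energy $\phi(\xi)\operatorname{Area}(M)$, and it is harmonic exactly when $d\phi(\xi)=0$. So the theorem itself implies that $\phi$ is locally constant on its critical set.

**3. Scope.** As in [4], the constant $\varepsilon$ is not explicit. The argument compares exact harmonic maps only. It does not reprove the Łojasiewicz–Simon inequality, which also controls approximate solutions.
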